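\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\per}{per}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
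\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\KA}{\mathcal K_2(\mathcal P(A))}

\begin{document}

\title{Triangulated categories, Lie algebras and divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT$ be a Hom-finite, idempotent complete triangulated category over $\CC$ with a dg enhancement. No periodicity is assumed. We construct a Lie algebra from constructible functions on the indecomposable objects of $\cT$, let it act on the Grassmannians of all objects, and identify it with the derivations of the resulting tensor structure. Convolution realizes its enveloping algebra. Under a condition on the Grothendieck group, which cannot be omitted, it also realizes a Kostant form over $\ZZ$.
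\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The theorems of Gabriel and Kac identify the dimension vectors of the indecomposable representations of a quiver with the positive roots of a Kac--Moody algebra. Ringel \cite{Ri1} recovered the multiplication as well, by counting subrepresentations over finite fields. Over $\CC$ one uses Euler characteristics instead. The constructible functions on the modules over an algebra then form an associative algebra, and those supported on indecomposable modules form a Lie subalgebra \cite{Rie,Jo}. For a quiver this gives only the positive part.

\subsection{}
Peng and Xiao \cite{PX} obtained the whole Kac--Moody algebra from a $2$-periodic triangulated category over finite fields. Xiao, Xu and Zhang \cite{XXZ} gave a geometric construction over $\CC$. Their category is the homotopy category $\KA$ of $2$-periodic complexes of projective modules over a finite dimensional algebra $A$ of finite global dimension. By \cite[Theorems C and D]{XXZ}, the constructible functions on its indecomposable objects, together with its Grothendieck group, form a Lie algebra with an invariant bilinear form. The convolution used there is not associative, and the authors ask for an associative multiplication that realizes the enveloping algebra.

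\subsection{}
Fang, Lan and Xiao \cite{FLX} revised this construction, for the same categories. They embedded the Lie algebra in the classical limit of a motivic version of Bridgeland's Hall algebra \cite{Br}. Feng and Xu \cite{FX} embedded the enveloping algebras of Borcherds--Bozec algebras in similar limits, using quivers with loops. These limits are algebras over $\CC$, obtained from Poincar\'e polynomials by localization and specialization. Over finite fields, Hall algebras of triangulated categories were constructed by To\"en \cite{To} under a finiteness condition, by Gorsky and Haiden \cite{GH} in the odd Calabi--Yau case, and by Chen, Ding and Xu \cite{CDX} in general. Li and Xiao \cite{LX} construct Chevalley groups from root categories of Dynkin type.

\subsection{}
We work with an arbitrary Hom-finite, idempotent complete triangulated category $\cT$ over $\CC$ with a dg enhancement, and we use only Euler characteristics. For an object $W$, let $\Gr(W)$ be the set of isomorphism classes $x$ of right minimal morphisms $p_x:K_x\to W$. Let $\phi$ be a function on indecomposable objects that is invariant under $[2]$ and satisfies a support condition. We attach to it the following functions on $\Gr(W)\times\Gr(W)$:
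\begin{equation}\label{ephi}
\ell_\phi(x,y)=\int_{\{v:K_y\to K_x\,\mid\, p_xv=p_y\}}\phi(\Cone v),\qquad
e_\phi(x,y)=\ell_\phi(x,y)-\ell_{\phi^*}(y,x),
\end{equation}
where $\phi^*(X)=\phi(X[1])$. Such functions are multiplied like matrices. Our results are as follows.

\begin{enumerate}
\item The $e_\phi$ and some explicit diagonal functions span a Lie algebra $\tg$, with coefficients in any commutative ring. It consists of \emph{all} derivations of a tensor structure on the spaces of functions on the $\Gr(W)$. In particular these spaces form a faithful family of $\tg$-modules (Theorem A).
\item If $\cT$ is periodic, of any period, or Ext-finite, then an ideal $\fg\subset\tg$ has a bracket and an invariant form of the shape found in \cite{XXZ} (Theorem B). This applies to $\mathcal D^b(A)$ itself, to derived categories of smooth projective varieties, and to idempotent completed categories of matrix factorizations of isolated singularities. For $\KA$ we recover the theorems of \cite{XXZ}.
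\item Convolution realizes the Hopf algebra $U(\tg)$. Under a lifting condition (L) on $K_0(\cT)$, its integer valued elements form a Kostant form: every integral element of $\tg$ has an infinite sequence of divided powers, and the PBW theorem holds over $\ZZ$ (Theorem C). Condition (L) holds for all the categories of \cite{XXZ}.
\item For $\KA$, the group of all integer valued constructible functions on objects, enlarged by a Cartan part, has an associative multiplication inducing the bracket (Theorem D).
\end{enumerate}

The enhancement is what gives a meaning to constructible sets of objects. Without (L) the integral statement is false (Remark \ref{counter}). We do not know whether (L) can be dropped for Ext-finite categories.

\subsection{}
Several ingredients come from earlier work. Convolution on pairs of flags goes back to Beilinson, Lusztig and MacPherson \cite{BLM}; see also Nakajima \cite{Na}. The sets $\Gr(W)$ belong to Auslander's theory of morphisms \cite{Ri2}, and in Dynkin type they occur in the study of graded quiver varieties \cite{KS}. We turn their points into indecomposable objects of a larger category, much as Crawley-Boevey \cite{CB} does with framed representations. Torus actions and the coproduct given by direct sums are used as in \cite{Rie,Jo}. The comparison of two octahedra by a homotopy cartesian square is taken from \cite{PX,Hu}. For sequences of divided powers see Kostant \cite{Ko} and Sweedler \cite{Sw}.

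Section 2 introduces constructible sets of objects, and Section 3 the convolution algebra. Theorems A and B are proved in Section 4 and Theorem C in Section 5. Section 6 treats finite dimensional algebras and quivers.

\section{Constructible sets attached to triangulated categories}

\subsection{Euler integration}
Varieties are complex and are identified with their sets of closed points. A map of constructible sets is \emph{constructible} if its graph is. We use two standard facts. First, the quotient of a constructible set by a constructible equivalence relation is a constructible set, uniquely up to constructible bijection \cite[\S3.2]{Ma}. Second, the Euler characteristic $\chi$ with compact supports is invariant under constructible bijections. It defines an integral $\int f=\sum_{r\neq0}\chi(f^{-1}(r))\,r$ for constructible functions with values in an abelian group. Integration along the fibres of a constructible map preserves constructibility and satisfies Fubini's theorem \cite[\S4.1]{Di}.

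A \emph{space} is a set $Y$ with a collection of maps $S\to Y$ from varieties, called charts. We require that the charts cover $Y$, that they are closed under finite disjoint unions, and that $S\times_YS'$ is constructible in $S\times S'$ for any two charts. The image of a chart is then a constructible set. A subset of such an image is called \emph{bounded}. A function on $Y$ is \emph{locally constructible} if it is constructible on every chart. It is \emph{constructible} if its support is also bounded, and then its integral is defined.

Suppose that a torus $H$, respectively a unipotent group $U$, acts constructibly on $Y$, and that $f$ is invariant and constructible. Then
\begin{equation}\label{loc}
\int_Yf=\int_{Y^H}f,\qquad\text{respectively}\qquad\int_Yf=\int_{Y/U}f.
\end{equation}
Indeed, a torus orbit other than a point has $\chi=0$, and an orbit of $U$ has $\chi=1$.

\subsection{Families of objects}\label{setting}
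Throughout, $\cT=\per\cC$ is the category of perfect modules over a small dg category $\cC$ over $\CC$ whose morphism complexes have finite dimensional cohomology in each degree. It is a Hom-finite Krull--Schmidt category. Replacing $\cC$ by a Morita equivalent dg category, we may assume $H^0\cC=\cT$. Triangles are always distinguished, and we write $\hom=\dim\Hom$.

A \emph{family} over an irreducible smooth affine variety $S$ is an object $X$ of $\per(\cC\otimes\cO(S))$. Derived base change defines its pullbacks and its fibres $X_s\in\cT$.

\begin{Lemma}\label{generic}
Let $X,Y$ be families over $S$. After shrinking $S$, the module $\Hom(X,Y)$ is free of finite rank, and its fibre at each $s$ is $\Hom(X_s,Y_s)$.
\end{Lemma}

\begin{proof}
The complex $C=\mathrm{RHom}(X,Y)$ has finitely generated cohomology in each degree and commutes with derived base change. This is clear for constant families and passes to cones and summands. Shrink $S$ so that $H^i(C)$ is free for $0\le i\le\dim S$. Since $\cO(S)$ has global dimension $\dim S$, the Tor spectral sequence gives $H^0(C\otimes^L\CC_s)=H^0(C)\otimes\CC_s$.
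\end{proof}

By noetherian induction, given finitely many families we can stratify the base so that their morphism spaces form vector bundles, with algebraic composition. The cone of the tautological morphism over such a bundle is again a family. By Chevalley's theorem, a condition expressed by linear operations, composition, cones and quantifiers over morphisms is therefore constructible. Examples are indecomposability, being a triangle, and isomorphism of two finite diagrams.

Thus the set $\Iso$ of isomorphism classes of objects is a space, whose charts are finite unions of families. So are the subset $\Ind$ of indecomposable objects and the sets of isomorphism classes of diagrams used below. A set of diagrams is bounded when the objects in it form a bounded set. Functions on $\Ind$ are extended by zero to $\Iso$.

\begin{Lemma}\label{bounded}
Let $\mathcal B\subset\Iso$ be bounded.
\begin{enumerate}
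\item The set $\mathcal B[j]$, the set of extensions of two members of $\mathcal B$, and the set of summands of members of $\mathcal B$ are bounded.
\item There is an object $G$ such that $\Hom(X,G)=0$ implies $\Hom(X,\mathcal B)=0$, and $\Hom(G,X)=0$ implies $\Hom(\mathcal B,X)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Shifts of families are families, and extensions are fibres of cones of tautological morphisms. The idempotents form a constructible subset of the bundle of endomorphisms. On suitable strata of this subset the tautological endomorphism is idempotent, by Lemma \ref{generic}, and so it splits. This proves (1). A family is a summand of an iterated extension of finitely many constant families $G_i\otimes\cO(S)$. Taking $G=\bigoplus G_i$ gives (2).
\end{proof}

\subsection{Triangles}
Let $t(X,Y,Z)$ be the Euler characteristic of the set of isomorphism classes of triangles $X\to Y\to Z\to X[1]$. This set is the orbit space of $\Aut X\times\Aut Y$ on the morphisms $X\to Y$ with cone $Z$. The function $t$ is locally constructible, and $t(X,Y,Z)=t(Y,Z,X[1])$.

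If $X,Y,Z$ are indecomposable, all three maps of such a triangle are nonzero. The automorphism group of an indecomposable object is the product of $\CC^*$ and a unipotent group. So in this case \eqref{loc} gives
\begin{equation}\label{tproj}
t(X,Y,Z)=\chi\{[f]\in\mathbb P\Hom(X,Y)\mid\Cone f\cong Z\}.
\end{equation}

\section{Constructible functions on Grassmannians of objects}

\subsection{Convolution}
A morphism $p:K\to W$ is \emph{right minimal} if it vanishes on no nonzero summand of $K$. Equivalently, every endomorphism $v$ with $pv=p$ is invertible. Let $\Gr(W)$ be the space of right minimal morphisms to $W$, up to isomorphism over $W$. For $x\in\Gr(W)$ we write
$$K_x\xrightarrow{p_x}W\longrightarrow L_x\longrightarrow K_x[1]$$
for the corresponding triangle. The morphisms $0\to W$ and $\mathrm{id}_W$ give two points $\zero$ and $\one$. If $X$ is indecomposable, the points with $K_x\cong X$ are the nonzero morphisms $X\to W$ modulo $\Aut X$. Those with $L_x\cong X$ are the nonzero morphisms $W\to X$ modulo $\Aut X$. By \eqref{loc},
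\begin{equation}\label{count}
\chi\{x\mid K_x\cong X\}=\hom(X,W),\qquad\chi\{x\mid L_x\cong X\}=\hom(W,X).
\end{equation}

Taking images and projective covers identifies $\Gr(W)$ with the set of finitely generated subfunctors of $\Hom(-,W)$. Hence direct sum identifies $\prod_{i=1}^n\Gr(W_i)$ with the fixed locus of $(\CC^*)^n$ in $\Gr(\bigoplus W_i)$. By Lemma \ref{bounded}(1) this is an identification of spaces.

Let $\cZ$ be the space of isomorphism classes of triples $(W,x,y)$ with $x,y\in\Gr(W)$. Direct sum makes it a commutative monoid, which we write multiplicatively. Its neutral element, with $W=0$, is denoted by $o$.

\begin{Definition}
A \emph{kernel} with values in an abelian group $R$ is a locally constructible function $u:\cZ\to R$, written $u_W(x,y)$, with the following property: on the support of $u$, whenever $W$ and one of $K_x,K_y$ stay in a bounded set, so does the other.
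\end{Definition}

If $R$ is a commutative ring, Fubini's theorem shows that kernels form an associative algebra under
$$(uv)_W(x,x')=\int_{y\in\Gr(W)}u_W(x,y)\,v_W(y,x').$$
Its unit is the Kronecker function $\delta$. In the same way it acts on the module $V_W$ of constructible functions $\Gr(W)\to R$, and the action on $\bigoplus_WV_W$ is faithful.

The transpose $u^t_W(x,y)=u_W(y,x)$ of a kernel is a kernel, and so are its \emph{translates} $z\mapsto u(zz_0)$. We write $u_{W_1,\dots,W_n}$ for the restriction of $u_{\oplus W_i}$ to pairs of points of $\prod\Gr(W_i)$. Since $u_W$ is invariant under $\Aut W$, formula \eqref{loc} gives
\begin{equation}\label{restr}
(uv)_{W_1,\dots,W_n}=u_{W_1,\dots,W_n}\,v_{W_1,\dots,W_n}.
\end{equation}
A kernel $\xi$ is \emph{primitive} if $\xi(zz')=\xi(z)\delta(z')+\delta(z)\xi(z')$ for all $z,z'\in\cZ$.

\subsection{Kernels attached to functions}
Let $\cN(W)$ be the set of $X\in\Ind$ with $\Hom(X,W)\neq0$ or $\Hom(W,X)\ne0$. For an abelian group $R$ we define two groups.
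\begin{itemize}
\item $\fn(R)$ consists of the functions $\phi:\Ind\to R$ such that $\phi(X[2])=\phi(X)$ for all $X$, and $\phi\cdot1_{\cN(W)}$ is constructible for every $W$.
\item $\ft(R)$ consists of the homomorphisms $K_0(\cT)\to R$ that are locally constructible as functions on $\Iso$.
\end{itemize}
By Lemma \ref{bounded}(2), each $\phi\in\fn(R)$ is locally constructible, and its support meets $\bigcup_{W\in\mathcal B}\cN(W)$ in a bounded set whenever $\mathcal B$ is bounded.

For $\phi\in\fn(R)$ define $\ell_\phi$ and $e_\phi$ by \eqref{ephi}. For $a,b\in\ft(R)$ put
$$d_{a,b}(x,y)=\delta(x,y)\bigl(a(L_x)+b(K_x)\bigr).$$
The definition gives $e_\phi^t=-e_{\phi^*}$ and
\begin{equation}\label{corner}
e_\phi(x,\zero)=\phi(K_x),\qquad e_\phi(\one,x)=\phi(L_x).
\end{equation}

\begin{Lemma}\label{prim}
The functions $e_\phi$ and $d_{a,b}$ are primitive kernels.
\end{Lemma}

\begin{proof}
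This is clear for $d_{a,b}$, so it suffices to treat $\ell_\phi$. It is locally constructible, being an integral along fibres. Suppose that $p_xv=p_y$ and that $X=\Cone v$ lies in the support of $\phi$. The map $K_x\to X$ is nonzero, since otherwise $p_y$ would vanish on a summand $X[-1]$. So $X\in\cN(K_x)$. If the map $X\to K_y[1]$ is zero, then $X$ is a summand of $K_x$ and so has a nonzero map to $W$. So $X\in\cN(K_y[1]\oplus W)$. Hence, if $W$ and one of $K_x,K_y$ are bounded, then $X$ is bounded, and so is the other one.

Now let $x=x_1\oplus x_2$ and $y=y_1\oplus y_2$. The torus $(\CC^*)^2$ acts by conjugation on the morphisms $v$. By \eqref{loc} only the morphisms $v_1\oplus v_2$ contribute. Such a morphism has an indecomposable cone exactly when one $v_i$ is invertible and the other has an indecomposable cone. If $x_i\neq y_i$, no $v_i$ is invertible. If $x_i=y_i$, all $v_i$ are invertible, and they form an affine space. Thus $\ell_\phi$ is primitive.
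\end{proof}

\subsection{The multiplication attached to a triangle}
Let $w:W_1\to W_2$ be a morphism with cone $W_3$. Form a dg category $\cC'$ by adjoining two objects $E_1,E_2$ to $\cC$, with
\begin{gather*}
\cC'(X,E_i)=\cC(X,W_i[-1]),\qquad\cC'(E_i,X)=0\qquad(X\in\cC),\\
\cC'(E_i,E_i)=\CC,\qquad\cC'(E_1,E_2)=\CC\nu,\qquad\cC'(E_2,E_1)=0.
\end{gather*}
Here $\nu$ acts by a chosen closed lift of $w[-1]$. Section 2 applies to $\cT'=\per\cC'$.

The $E_i$ generate a subcategory $\cE$ equivalent to the bounded derived category of the quiver $A_2$. Put $E_3=\Cone\nu$. Then $\End E_i=\CC$, each map in the triangle $E_1\to E_2\to E_3\to E_1[1]$ spans its morphism space, and no two $E_i$ are shifts of each other. Since $\Hom(\cE,\cT)=0$, every $T\in\cT'$ lies in a functorial triangle $\pi T\to T\to\rho T\to\pi T[1]$, with exact functors $\pi:\cT'\to\cE$ and $\rho:\cT'\to\cT$. The functor $\rho$ is induced by killing $E_1$ and $E_2$, so it is defined on families.

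There are morphisms $\iota_i:W_i\to E_i[1]$ such that $\nu[1]\iota_1=\iota_2w$ and $\Hom(X,\iota_i)$ is bijective for all $X\in\cT$. They are tautological for $i=1,2$, and $\iota_3$ is obtained by completing a morphism of triangles. For $p:K\to W_i$ define $T(p)$ by a triangle
$$E_i\longrightarrow T(p)\longrightarrow K\xrightarrow{\iota_ip}E_i[1].$$
Every $T$ with $\pi T\cong E_i$ has this form. It is indecomposable exactly when it has no nonzero summand in $\cT$, that is, when $p$ is right minimal. A pair $(c,v)$ equals $(\pi f,\rho f)$ for some $f:T(p)\to T(p')$ exactly when $p'v=cp$. Hence
$$x\longmapsto T(x):=T(p_x)$$
identifies $\Gr(W_i)$ with the set of indecomposable $T\in\cT'$ with $\pi T\cong E_i$. This is an identification of spaces, because cones and $\rho$ are defined on families.

A morphism $f:T(y)\to T(x)$ has its cone in $\cT$ exactly when $\pi f\ne0$, and then $\Cone f\cong\Cone\rho f$. The map $\rho$ from $\{f\mid\pi f=1\}$ to $\{v\mid p_xv=p_y\}$ is affine linear and surjective. So \eqref{tproj}, rotation and the periodicity of $\phi$ give
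\begin{equation}\label{et}
e_\phi(x,y)=\int_{X\in\Ind}\phi(X)\Bigl(t\bigl(T(y),T(x),X\bigr)-t\bigl(X,T(x),T(y)\bigr)\Bigr).
\end{equation}
For $x_i\in\Gr(W_i)$ put
$$\mu_w(x_1,x_2,x_3)=t\bigl(T(x_1),T(x_2),T(x_3)\bigr).$$
We regard $\mu_w$ as a matrix with row index $x_2$ and column index $(x_1,x_3)$. It defines a multiplication $V_{W_1}\otimes V_{W_3}\to V_{W_2}$.

\begin{Lemma}\label{values}
\begin{enumerate}
\item If two of the $x_i$ equal $\zero$, then $\mu_w(x_1,x_2,x_3)$ is $1$ if the third equals $\zero$, and is $0$ otherwise. The same holds with $\one$ in place of $\zero$.
\item Let $w=p_x$ with $x\in\Gr(W_2)$. Then $\mu_w(\one,y,\zero)=\delta(x,y)$. If $x\neq\zero$, then $\mu_w(\one,\zero,-)=0$. If $x\ne\one$, then $\mu_w(-,\one,\zero)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The object $T(p)$ lies in $\cE$ exactly when $K=0$. It lies in the triangulated subcategory $\cT^\perp=\{T\mid\Hom(\cT,T)=0\}$ exactly when $p$ is invertible. The map $\Hom(T,T')\to\Hom(\pi T,\pi T')$ is bijective if $T\in\cE$ or $T'\in\cT^\perp$. So, up to a scalar, there is exactly one nonzero morphism joining the two given vertices of the triangle. The third vertex lies in the same subcategory, and $\pi$ sends it to the remaining $E_i$.

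(2) Let $T_i$ denote the object $T(\one)$ for $W_i$. The space $\Hom(E_3[-1],T_1)$ is spanned by the composite $E_3[-1]\to E_1\to T_1$. By the octahedral axiom its cone is $T(w)$, which proves the first claim. If $\mu_w(\one,\zero,y)\ne0$, then $\nu$ factors through $E_1\to T_1$. So $\iota_2w=\nu[1]\iota_1=0$ and $x=\zero$. If $\mu_w(y,\one,\zero)\neq0$, then $E_2\to E_3$ factors through $E_2\to T_2$. So $\iota_2$ factors through $\nu[1]$. Thus $w$ is a split epimorphism and $x=\one$.
\end{proof}

\begin{Definition}
A kernel $u$ is \emph{natural} if
\begin{equation}\label{natural}
v_{W_2,W_0}\,(\mu_w\otimes\delta)=(\mu_w\otimes\delta)\,v_{W_1,W_3,W_0}
\end{equation}
for $v=u$ and $v=u^t$, for every morphism $w$ and every object $W_0$.
\end{Definition}

The support condition on kernels makes both sides well defined. Translates of natural kernels are natural. By \eqref{restr}, the natural kernels with values in a commutative ring form a subalgebra. For a primitive kernel $\xi$, equation \eqref{natural} reduces to the Leibniz rule
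\begin{multline}\label{leibniz}
\int_y\xi_{W_2}(x_2,y)\,\mu_w(x_1,y,x_3)\\
=\int_y\mu_w(y,x_2,x_3)\,\xi_{W_1}(y,x_1)+\int_y\mu_w(x_1,x_2,y)\,\xi_{W_3}(y,x_3).
\end{multline}
We call a primitive natural kernel a \emph{derivation}, and we write $\tg(R)$ for the group of derivations with values in $R$.

\section{Realization of Lie algebras}

\subsection{}
Let $R$ be a commutative ring. For functions $\phi,\psi:\Ind\to R$, each constructible or in $\fn(R)$, put
$$(\phi*\psi)(W)=\int_{x\in\Gr(W)}\phi(L_x)\,\psi(K_x).$$
For $W\neq0$ this integrates $\phi(L)\psi(K)$ over the triangles $K\to W\to L\to K[1]$ modulo isomorphisms of $K$ and $L$. So it is the product used in \cite{XXZ}. For indecomposable $W$ it equals $\int_{K,L}t(K,W,L)\phi(L)\psi(K)$, by \eqref{loc}.

\begin{ThmA}
Let $\cT$ be as in \S\ref{setting}.
\begin{enumerate}
\item For every abelian group $R$, the map $(\phi,a,b)\mapsto e_\phi+d_{a,b}$ is an isomorphism
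$$\fn(R)\oplus\ft(R)\oplus\ft(R)\longrightarrow\tg(R).$$
\item If $R$ is a commutative ring, then $\tg(R)$ is a Lie algebra under the commutator of convolution. It is restricted if $R$ has prime characteristic. The $d_{a,b}$ commute with each other, and
$$[d_{a,b},e_\phi]=e_{(b-a)\phi},\qquad[e_\phi,e_\psi]=e_{\phi*\psi-\psi*\phi}+d_{a',b'}.$$
Here, with $c=\phi\psi^*-\phi^*\psi$ (pointwise products),
$$a'(W)=\int_Xc(X)\hom(X,W),\qquad b'(W)=-\int_Xc(X)\hom(W,X).$$
\end{enumerate}
\end{ThmA}

In particular $\tg(R)$ does not depend on the choices made in defining the $\mu_w$.

For the second theorem we consider two cases. If $\cT$ is \emph{periodic}, say $[2m]\simeq\mathrm{id}$ with $m\geq1$, put $\Pi=\ZZ/m$. If $\cT$ is \emph{Ext-finite}, meaning that every $\bigoplus_j\Hom(X,Y[j])$ is finite dimensional, put $\Pi=\ZZ$. In both cases $K_0(\cT)$ has the Euler form
$$\langle X,Y\rangle=\sum_{j\in\Pi}\bigl(\hom(X,Y[2j])-\hom(X,Y[2j+1])\bigr).$$
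For a constructible function $f:\Ind\to R$ put $\bar f(X)=\sum_{j\in\Pi}f(X[2j])$, and put $h_f=d_{a,b}$ with
$$a(W)=-\int_Xf(X)\langle X,W\rangle,\qquad b(W)=\int_Xf(X)\langle W,X\rangle.$$
In the Ext-finite case, Lemma \ref{bounded}(2) shows that only finitely many shifts give nonzero morphisms between two bounded sets. So in both cases $\bar f\in\fn(R)$ and $a,b\in\ft(R)$.

\begin{ThmB}
Let $\cT$ be periodic or Ext-finite, and let $R$ be a commutative ring. The kernels $e_{\bar f}+h_g$ form an ideal $\fg(R)$ of $\tg(R)$, and
\begin{equation}\label{bracket}
[e_{\bar f},e_\psi]=e_{\bar f*\psi-\psi*\bar f}-h_{f\psi^*}.
\end{equation}
The formulas $(e_{\bar f}\mid h_g)=0$ and
$$(e_{\bar f}\mid e_{\bar g})=-\int f\,\bar g^{\,*},\qquad
(h_f\mid h_g)=\int_{X,Y}f(X)g(Y)\bigl(\langle X,Y\rangle+\langle Y,X\rangle\bigr)$$
define a symmetric invariant bilinear form on $\fg(R)$. It is nondegenerate on the submodule formed by the $e_{\bar f}$.
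\end{ThmB}

\subsection{}
We first show that $e_\phi$ is natural. The next lemma holds in every category as in \S\ref{setting}, and will be applied to $\cT'$. Fix an object $M$ and put
\begin{align*}
\lambda(X,Y,Z)&=\int_{P\in\Ind}t(X,P,Y)\,t(P,M,Z),\\
\kappa(X,Y,Z)&=\int_{Q\in\Ind}t(Y,Q,Z)\,t(X,M,Q).
\end{align*}

\begin{Lemma}\label{oct}
Let $X,Y,Z,M$ be indecomposable, no one of them isomorphic to a shift of another. Then
\begin{multline*}
\lambda(X,Y,Z)+t(X\oplus Y,M,Z)+t(X,M\oplus Z[-1],Y)\\
=\kappa(X,Y,Z)+t(X,M,Y\oplus Z)+t(Y,M\oplus X[1],Z).
\end{multline*}
\end{Lemma}

\begin{proof}
Consider triangles
$$P\xrightarrow{(f,g)^t}M\oplus Y\xrightarrow{(g',f')}Q\longrightarrow P[1],$$
up to isomorphisms whose middle component lies in $\Aut M\times\Aut Y$. The octahedral axiom, applied to the two projections of $M\oplus Y$, gives $\Cone f\cong\Cone f'$ and $\Cone g\cong\Cone g'$. Let $\Omega$ be the bounded space of classes for which these cones are $Z$ and $X[1]$ respectively. It is both a space of isomorphism classes of diagrams $M\leftarrow P\to Y$ and a space of isomorphism classes of diagrams $M\to Q\leftarrow Y$. We show from the first description that $\chi(\Omega)$ is the left side. The dual argument shows that it is the right side.

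Fix $P$, which is nonzero by hypothesis, and put $G=\Aut P$. Fix also the isomorphism classes of the morphisms $f$ and $g$ separately. The corresponding part of $\Omega$ is $G_f\backslash G/G_g$, where $G_f$ is the image in $G$ of the automorphism group of the morphism $f$, and likewise for $G_g$.

Since $M$ and $Z$ are indecomposable, $f$ is indecomposable in the category of morphisms unless it is the projection $M\oplus Z[-1]\to M$. Similarly $g$ is indecomposable unless it is the projection $X\oplus Y\to Y$. By hypothesis these exceptions cannot occur together. An indecomposable morphism has a local endomorphism algebra. So one of $G_f,G_g$ is the product of the scalars and a unipotent group. If $G'$ is the other one, \eqref{loc} gives $\chi(G_f\backslash G/G_g)=\chi(G/G')$.

If $P$ is indecomposable, then $G/G'$ is an orbit of a unipotent group, so $\chi=1$. Suppose that one of the exceptions occurs. Then $P$ is a sum of two nonisomorphic indecomposable objects, so $G$ is connected and solvable, and $G'$ contains a maximal torus. Again $G/G'$ is an orbit of a unipotent group and $\chi=1$. In all other cases $G$ has rank at least two and $G'$ has rank one. A maximal torus of $G$ then has no fixed point on $G/G'$, so $\chi=0$. Integration over the classes of $f$ and $g$, and then over $P$, gives the three terms on the left.
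\end{proof}

\begin{Prop}\label{isnatural}
The kernels $e_\phi$ and $d_{a,b}$ are derivations.
\end{Prop}

\begin{proof}
By Lemma \ref{prim} and the equalities $e_\phi^t=-e_{\phi^*}$ and $d_{a,b}^t=d_{a,b}$, it suffices to verify \eqref{leibniz}. If $\mu_w(x_1,x_2,x_3)\ne0$, applying $\rho$ gives $[K_{x_2}]=[K_{x_1}]+[K_{x_3}]$ in $K_0(\cT)$. The same relation follows for the $L_{x_i}$, and this settles $d_{a,b}$.

Put $T_i=T(x_i)$ and $M=T_2$. By \eqref{et}, the left side of \eqref{leibniz} for $e_\phi$ is the integral over $X\in\Ind$ of $\phi(X)$ times
$$\lambda(T_1,T_3,X)-\kappa(X,T_1,T_3).$$
The right side is the integral of $\phi(X)$ times
$$\lambda(T_1,X,T_3)-\lambda(X,T_1,T_3)+\kappa(T_1,T_3,X)-\kappa(T_1,X,T_3).$$
The images of $T_1,T_2,T_3,X$ under $\pi$ are $E_1,E_2,E_3,0$, so Lemma \ref{oct} applies. Among the terms $t(\cdots)$ in that lemma, those in which $X$ is a vertex by itself vanish. Indeed, $\pi$ would turn such a triangle into an isomorphism between an indecomposable and a decomposable object. Put
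$$c_1=t(T_1\oplus X,T_2,T_3),\quad c_2(X)=t(T_1,T_2\oplus X,T_3),\quad c_3=t(T_1,T_2,T_3\oplus X).$$
Then
\begin{align*}
(\lambda-\kappa)(T_1,T_3,X)&=c_3-c_2(X[-1]),\\
(\lambda-\kappa)(X,T_1,T_3)&=c_2(X[1])-c_1,\\
(\lambda-\kappa)(T_1,X,T_3)&=c_3-c_1.
\end{align*}
Each term above vanishes unless $X$ has a nonzero morphism to or from some $T_i[j]$ with $|j|\le1$. In that case $X\in\cN(W)$, where $W$ is a fixed finite sum of shifts of the $W_i$ and the $K_{x_i}$. So each term can be integrated against $\phi$, and Fubini's theorem applies. Add the first two equations and subtract the third. The difference of the two sides of \eqref{leibniz} becomes
$$\int_X\phi(X)\bigl(c_2(X[1])-c_2(X[-1])\bigr),$$
which is zero because $\phi$ is invariant under $[2]$.
\end{proof}

\subsection{}
We can now prove the two theorems.

\begin{proof}[Proof of Theorem A]
(1) The values of $e_\phi+d_{a,b}$ at $(W,\one,\zero)$, $(W,\zero,\zero)$ and $(W,\one,\one)$ are $\phi(W)$, $a(W)$ and $b(W)$. So the map is injective.

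Let $\xi$ be a derivation and put $\phi(W)=\xi_W(\one,\zero)$. Since $\xi$ is primitive, $\xi(o)=0$ and $\phi$ is supported on $\Ind$. Apply \eqref{leibniz} with $w=p_x$ and $(x_1,x_2,x_3)=(\one,x',\zero)$. By Lemma \ref{values}(2),
\begin{equation}\label{key}
\xi_W(x',x)=\int_y\mu_w(y,x',\zero)\,\xi_{K_x}(y,\one)+\int_y\mu_w(\one,x',y)\,\xi_{L_x}(y,\zero).
\end{equation}
Take $x'=\zero$ and $x'=\one$, use Lemma \ref{values} again, and do the same for $\xi^t$. This gives
\begin{equation}\label{edges}
\begin{aligned}
\xi_W(\zero,x)&=\xi_{K_x}(\zero,\one),&\xi_W(x,\zero)&=\phi(K_x)&&(x\ne\zero),\\
\xi_W(x,\one)&=\xi_{L_x}(\zero,\one),&\xi_W(\one,x)&=\phi(L_x)&&(x\ne\one).
\end{aligned}
\end{equation}
The functions $\xi_W(-,\zero)$ and $\xi_W(\one,-)$ have bounded support. So the right column shows that $\phi\cdot1_{\cN(W)}$ is constructible.

Next apply \eqref{leibniz} with $w:W\to0$, $x_1=\zero$ and $x_3=\one$. The only point of $\Gr(0)$ is $\zero=\one$, so Lemma \ref{values}(1) gives
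\begin{equation}\label{dual}
\xi_W(\one,\zero)+\xi_{W[1]}(\zero,\one)=0.
\end{equation}
Comparison with the same identity for $\xi^t$ and $W[1]$ shows that $\phi(W[2])=\phi(W)$. Thus $\phi\in\fn(R)$.

By Proposition \ref{isnatural} we may subtract $e_\phi$ and assume $\phi=0$. Then all the entries in \eqref{edges} vanish, by \eqref{dual}. Put $a(W)=\xi_W(\zero,\zero)$ and $b(W)=\xi_W(\one,\one)$. Equation \eqref{key} now reads
$$\xi_W(x',x)=\delta(x',x)\bigl(b(K_x)+a(L_x)\bigr).$$
The functions $a$ and $b$ are locally constructible. They are additive on triangles, by \eqref{leibniz} at $(\zero,\zero,\zero)$ and $(\one,\one,\one)$. Hence $\xi=d_{a,b}$.

(2) Natural kernels form an algebra. By \eqref{restr}, commutators of primitive kernels are primitive, and so are their $p$-th powers in characteristic $p$. If $e_\phi(x,y)$ receives a contribution from $\phi(X)$, then $[K_x]-[K_y]=[X]=[L_y]-[L_x]$. This gives the formula for $[d_{a,b},e_\phi]$. Finally, \eqref{corner} and its transpose give
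\begin{gather*}
(e_\phi e_\psi)_W(\one,\zero)=(\phi*\psi)(W),\\
(e_\phi e_\psi)_W(\zero,\zero)=-\int_y(\phi^*\psi)(K_y),\qquad
(e_\phi e_\psi)_W(\one,\one)=-\int_y(\phi\psi^*)(L_y).
\end{gather*}
By (1), the derivation $[e_\phi,e_\psi]$ is determined by its values at these three kinds of points. Its formula follows from \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $\phi=\bar f$, the function $c$ of Theorem A is $\bar g-\bar g^{\,*}$ with $g=f\psi^*$. Changing variables by shifts gives $d_{a',b'}=-h_g$, which is \eqref{bracket}. Consider triangles of indecomposable objects with one end term in the support of $f$ and the other in the support of $\psi$. They form a bounded set, since their connecting maps are nonzero. So the restriction of $f*\psi-\psi*f$ to $\Ind$ is constructible, and its sum over $\Pi$ is $\bar f*\psi-\psi*\bar f$. Also $(b-a)\bar f=\overline{(b-a)f}$. Hence $\fg(R)$ is an ideal.

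We have $\int f\bar g^{\,*}=\int g\bar f^{\,*}$, and $(h_f\mid h_g)=\int(b-a)g$ when $h_f=d_{a,b}$. So the form is well defined and symmetric. Nondegeneracy follows by taking $f=1_X$.

For invariance we show that $([\alpha,\beta]\mid\gamma)$ is cyclically symmetric. It vanishes if two arguments have the form $h_g$. If $h_g=d_{a,b}$ and $e_\psi\in\fg(R)$, then
$$([h_g,e_{\bar f}]\mid e_\psi)=-\int(b-a)f\psi^*=([e_{\bar f},e_\psi]\mid h_g),$$
which settles the case of one such argument. For the remaining case put
$$\omega(f_1,f_2,f_3)=\sum_{(i,j,k)\in\Pi^3/\Pi}\int_{X,Y,Z}t(X,Y,Z)\,f_1(X[2i])\,f_2(Y[2j+1])\,f_3(Z[2k]),$$
where $\Pi$ is embedded diagonally. The sum is finite, since all maps in the triangles concerned are nonzero. The identity $t(X,Y,Z)=t(Y[1],Z[1],X[2])$ shows that $\omega$ is cyclically symmetric. It remains to note that
\[
([e_{\bar f_1},e_{\bar f_2}]\mid e_{\bar f_3})=\omega(f_1,f_3,f_2)-\omega(f_2,f_3,f_1).\qedhere
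\]
\end{proof}

\section{Realization of enveloping algebras and their integral forms}

\subsection{}
Extend each kernel $u$ linearly to the monoid ring $\ZZ[\cZ]$. The elements $\tilde z=z-\delta(z)o$ span the ideal $I$ on which the ring homomorphism $\delta$ vanishes. Put
$$s_n(u)(z_1,\dots,z_n)=u(\tilde z_1\cdots\tilde z_n),\qquad s_0(u)=u(o).$$
We say that $u$ has \emph{order} at most $n$ if $s_{n+1}(u)=0$, that is, if $u$ vanishes on $I^{n+1}$. The kernels of order $0$ are the multiples of $\delta$.

Let $R$ be a principal ideal domain of characteristic zero, with field of fractions $k$. Let $\cU_n(R)$ consist of the $R$-valued natural kernels of order at most $n$ whose translates span a finite dimensional space over $k$. Put $\cU(R)=\bigcup_n\cU_n(R)$. We shall use the condition
\begin{equation}\tag{L}
\ft(R)\longrightarrow\ft(R/NR)\quad\text{is surjective for every integer }N\ge1.
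\end{equation}
It holds if $R\supset\QQ$. It holds for every $R$ if there is a locally constructible surjection from $K_0(\cT)$ to a free abelian group, with divisible kernel. Examples are $\mathcal D^b(A)$ and $\KA$ for $A$ of finite global dimension, and the derived category of a smooth projective curve, where one uses rank and degree.

\begin{ThmC}
Let $\cT$ be as in \S\ref{setting}.
\begin{enumerate}
\item Convolution gives an isomorphism $U(\tg(k))\to\cU(k)$. Moreover $\cU(R)$ is a Hopf algebra over $R$. Its coproduct is $(\Delta u)(z,z')=u(zz')$, its counit is $u\mapsto u(o)$, and its antipode is $(\mathsf Su)_W(x,y)=u_{W[1]}(y[1],x[1])$.
\item Assume \textup{(L)}. For every $\xi\in\tg(R)$ there are $\xi^{[n]}\in\cU(R)$, $n\ge0$, with
\begin{equation}\label{dp}
\xi^{[0]}=\delta,\qquad\xi^{[1]}=\xi,\qquad\Delta\xi^{[n]}=\sum_{i+j=n}\xi^{[i]}\otimes\xi^{[j]}.
\end{equation}
The map $s_n$ identifies $\cU_n(R)/\cU_{n-1}(R)$ with the symmetric tensors in $\tg(R)^{\otimes n}$, and $\cU(R)\otimes k=U(\tg(R)\otimes k)$. If $(\xi_i)$ is an ordered basis of $\tg(R)$, then the ordered monomials $\prod_i\xi_i^{[n_i]}$ form an $R$-basis of $\cU(R)$, for any choice of sequences satisfying \eqref{dp}.
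\end{enumerate}
\end{ThmC}

\subsection{}
We need three elementary observations.

\begin{Lemma}\label{symbol}
\begin{enumerate}
\item A product $\xi_1\cdots\xi_n$ of primitive kernels has order at most $n$, and $s_n(\xi_1\cdots\xi_n)=\sum_{\sigma\in\mathfrak S_n}\xi_{\sigma(1)}\otimes\cdots\otimes\xi_{\sigma(n)}$.
\item Let $u$ be a natural kernel of order at most $n$, with values in any abelian group. Then $s_n(u)$ is a derivation in each variable. These derivations are linear combinations of $\delta$ and translates of $u$.
\item Let $V$ be a finite dimensional $k$-space of functions on a set, spanned by $R$-valued functions. Its $R$-valued elements form a free module $V_R$ of finite rank, and the $R$-valued elements of $V^{\otimes n}$ form $V_R^{\otimes n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{restr}, $(\xi_1\cdots\xi_n)(z_1\cdots z_m)$ is a sum over the ways of distributing the $n$ factors among the $m$ arguments. Replacing each $z_i$ by $\tilde z_i$ removes exactly the terms in which some argument receives no factor.

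(2) Let $j=\tilde z_2\cdots\tilde z_n$. The function $\xi(z)=u(\tilde zj)=u(zj)-\delta(z)u(j)$ is a natural kernel. It vanishes at $o$ and on $I^2$, so it is primitive.

(3) The evaluations at points generate an $R$-submodule of $V^*$ which spans $V^*$. It is finitely generated, since $V$ has a basis of $R$-valued functions. So it is a lattice, and $V_R$ is the dual lattice. Now take tensor powers.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) A product of $n$ derivations is natural. Its translates lie in the span of its subproducts, by \eqref{restr}. So it belongs to $\cU_n(k)$. Lemma \ref{symbol}(1) and the PBW theorem show that $U(\tg(k))\to\cU(k)$ is injective. For $u\in\cU_n(k)$, Lemma \ref{symbol}(2) shows that $s_n(u)$ is a symmetric element of $\tg(k)^{\otimes n}$. Subtracting a linear combination of products of $n$ derivations therefore lowers the order of $u$. By induction, $\cU_n(k)$ is the $n$-th step of the usual filtration of $U(\tg(k))$.

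By \eqref{restr}, $\Delta$ is the usual coproduct. The map $\mathsf S$ reverses products and sends $e_\phi$ and $d_{a,b}$ to their negatives, so it is the antipode. Products and $\mathsf S$ preserve $R$-valued kernels. Lemma \ref{symbol}(3), applied to the span of the translates of $u$, gives $\Delta u\in\cU(R)\otimes\cU(R)$ for $u\in\cU(R)$.

(2) Let $n\geq2$, and suppose that $\xi^{[i]}$ has been constructed for $i<n$. The element $\sum_{i<n}\xi^{[i]}\tau^i$ of $\cU(k)[\tau]/(\tau^n)$ is group-like. So its logarithm $\sum_{0<i<n}\eta_i\tau^i$ has primitive coefficients. Let $u$ be the coefficient of $\tau^n$ in $\exp(\sum_{0<i<n}\eta_i\tau^i)$. Then
$$\Delta u=u\otimes\delta+\delta\otimes u+\sum_{0<i<n}\xi^{[i]}\otimes\xi^{[n-i]}.$$
As $u$ is a polynomial in the $\xi^{[i]}$ with rational coefficients, $Nu$ is $R$-valued for some integer $N\ge1$. The displayed formula shows that $Nu$ modulo $N$ is a derivation with values in $R/NR$. By Theorem A(1), it is $e_\phi+d_{a,b}$ with $\phi\in\fn(R/NR)$ and $a,b\in\ft(R/NR)$. Lift $\phi$ by a set-theoretic section $R/NR\to R$ that preserves $0$, and lift $a,b$ by (L). We obtain $\eta\in\tg(R)$ with $\eta\equiv Nu$ modulo $N$. Then $\xi^{[n]}=u-\eta/N$ is $R$-valued and satisfies \eqref{dp}.

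By Lemma \ref{symbol}(2) and (3), $s_n$ embeds $\cU_n(R)/\cU_{n-1}(R)$ in the symmetric tensors of $\tg(R)^{\otimes n}$. Since $\tg(R)$ is torsion free, every such tensor is a symmetric tensor over a finitely generated free submodule, say with basis $\xi_1,\dots,\xi_r$. Iteration of \eqref{dp} shows that $\xi^{[m]}$ has order at most $m$ and that $s_m(\xi^{[m]})=\xi^{\otimes m}$. So $\xi^{[m]}-\xi^m/m!\in\cU_{m-1}(k)$. Consequently, for $\sum n_i=n$, the tensor $s_n(\xi_1^{[n_1]}\cdots\xi_r^{[n_r]})$ is the sum of the distinct permutations of $\xi_1^{\otimes n_1}\otimes\cdots\otimes\xi_r^{\otimes n_r}$. These sums form a basis of the symmetric tensors over that submodule. The remaining assertions follow by induction on the order.
\end{proof}

\begin{Remark}\label{counter}
Part (2) is false without (L). Let $\cT$ be the orbit category of the bounded derived category of $A_2$ by $[1]$. It is triangulated and has a dg enhancement \cite{Ke}. It has three indecomposable objects $X_i$, $i\in\ZZ/3$, with $\End X_i=\CC$ and triangles $X_{i-1}\to X_i\to X_{i+1}\to X_{i-1}$. Since $2K_0(\cT)=0$, we have $\ft(\QQ)=0$. So $\tg(\ZZ)$ has the basis $e_i=e_{1_{X_i}}$, with $[e_{i+1},e_{i-1}]=e_i$.

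An element $e_0^{[2]}$ would have the form $e_0^2/2+e_\phi$. By \eqref{corner} its value at $(X_0,\zero,\zero)$ is $-1/2$, so it is not integral. The obstruction lies in the Lie ring itself. Modulo $2$ the derivation $(\mathrm{ad}\,e_0)^2$ is not inner, so $\tg(\ZZ)/2$ admits no restricted structure.
\end{Remark}

\section{Finite dimensional algebras and Kac--Moody algebras}

\subsection{}
Let $A$ be a finite dimensional $\CC$-algebra of finite global dimension, with indecomposable projective modules $P_1,\dots,P_l$ and simple modules $S_1,\dots,S_l$. From now on $\cT=\KA$, with its usual enhancement. Modules are regarded as objects through their finite projective resolutions.

Our constructible sets are the support-bounded constructible sets of \cite{XXZ}. To see this, consider a complex with fixed projective terms whose differential depends algebraically on a point of $S$. The subquotients of its radical filtration are sums of complexes $S_j\otimes C$, where $C$ is a $2$-periodic complex of finitely generated free $\cO(S)$-modules. After shrinking $S$, each $C$ is the sum of a contractible complex and shifts of $\cO(S)$. So the complex is a family, and the varieties of complexes are charts after stratification. Conversely, the minimal complexes representing a bounded set have bounded dimension, since they are summands of iterated extensions of a fixed finite list of objects.

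We have $K_0(\cT)\cong K_0(\operatorname{mod}A)$ by \cite[Proposition 2.11]{Fu}, and the $P_i$ and the $S_j$ are dual bases for the Euler form. So $\ft(R)=\Hom(K_0(\cT),R)$, and the $h_f$ form a copy of $K_0(\cT)\otimes R$. Since $\cN(A\oplus A[1])=\Ind$, the group $\fn(R)$ consists of all constructible functions on $\Ind$. Thus Theorem B with $m=1$ gives \cite[Theorems C and D]{XXZ}, with one adjustment of sign. The last term of \eqref{bracket}, and with it $(e_f\mid e_g)$, is printed there with a plus sign. The Jacobi identity requires the minus sign, already for $A_2$.

Here the invariant form extends to a nondegenerate form on all of $\tg(R)$. Write $a=-\langle\alpha,-\rangle$ and $b=\langle-,\beta\rangle$, and put $(d_{a,b}\mid e_\phi)=0$ and
$$(d_{a,b}\mid d_{a',b'})=\langle\alpha,\beta'\rangle+\langle\alpha',\beta\rangle.$$
Then $(d_{a,b}\mid h_g)=\int(b-a)g$, so the proof of invariance is unchanged.

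\subsection{}
We now obtain a multiplication on all constructible functions. Write $e_X=e_{1_X}$. Let $J\subset\cZ$ consist of the points $(X,\one,\zero)$ for $X\in\Ind$, and of the $2l$ points $(P_i,\zero,\zero)$ and $(P_i,\one,\one)$. By Theorem A, a derivation with values in any abelian group is determined by its restriction to $J$. For $j\in J$, let $\xi_j$ be the derivation whose restriction to $J$ is $1_{\{j\}}$. It is either some $e_X$ or some $d_{a,b}$.

The free commutative monoid on $J$ is the space $\mathcal M=\Iso\times\mathbb N^{2l}$. A kernel $u$ defines a function on it by
$$\Sigma(u)(j_1+\dots+j_n)=s_n(u)(j_1,\dots,j_n).$$
For a constructible function $\Phi:J^n\to\QQ$, define pointwise
$$\xi_\Phi=\int_{J^n}\Phi(j_1,\dots,j_n)\,\xi_{j_1}\cdots\xi_{j_n}.$$
If $\xi_\Phi(x,y)\neq0$, then $K_x$ arises from $K_y$ by at most $n$ extensions with objects of a fixed bounded set. Together with Fubini's theorem, this shows that $\xi_\Phi$ is a natural kernel of order at most $n$, and that $\xi_\Phi\xi_\Psi=\xi_{\Phi\otimes\Psi}$. Let $\mathcal H_\QQ$ be the span of the $\xi_\Phi$ for all $n\geq0$, and let $\mathcal H$ be the ring of its integer valued elements. It contains $\cU(\ZZ)$.

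\begin{ThmD}
The map $\Sigma$ is a bijection from $\mathcal H$ to the group of all integer valued constructible functions on $\mathcal M$. So this group is an associative ring containing the Kostant form $\cU(\ZZ)$. The commutator of two functions supported on $\Ind\times\{0\}$ is their Lie bracket \eqref{bracket}.
\end{ThmD}

\begin{proof}
First, $\Sigma$ is injective on natural kernels of finite order with values in any abelian group. Suppose that $\Sigma(u)=0$ and that $u$ has order at most $n$. Then $s_n(u)$ vanishes on $J^n$ and is a derivation in each variable, by Lemma \ref{symbol}(2). So $s_n(u)=0$, and descending induction gives $u=0$.

Let $\Phi$ be constructible on $J^n$. The function $\Sigma(\xi_\Phi)$ vanishes on elements of length greater than $n$. Its other values are combinations of the values $\xi_\Phi((M,\one,\zero)z)$, where $M\in\Iso$ and $z$ runs through a finite set of diagonal points. At such a point $K_y$ is fixed and $K_x=M\oplus K_y$. So the objects $M$ giving nonzero values form a bounded set, and $\Sigma(\xi_\Phi)$ is constructible.

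Conversely, let $F:\mathcal M\to\QQ$ be constructible. Since $\dim\End M$ is bounded on bounded sets, $F$ vanishes on all elements of length greater than some $n$. Its pullback $\Phi$ to $J^n$ is constructible, by Lemma \ref{bounded}(1). By Lemma \ref{symbol}(1), $F-\Sigma(\xi_\Phi)/n!$ vanishes on elements of length at least $n$. By induction, $F=\Sigma(u)$ for some $u\in\mathcal H_\QQ$.

If $F$ is integer valued, the reduction of $u$ modulo $\ZZ$ is a natural kernel of finite order with values in $\QQ/\ZZ$, and $\Sigma$ sends it to zero. By the first paragraph, $u\in\mathcal H$. The last assertion holds because $\Sigma(e_\phi)=\phi$.
\end{proof}

\subsection{}
For rigid objects one can use the ordinary divided powers.

\begin{Prop}\label{rigid}
Let $X$ be indecomposable with $\Hom(X,X[1])=0$. Then $e_X^n/n!\in\cU(\ZZ)$ for all $n$, and $e_X$ is locally nilpotent on every $V_W$.
\end{Prop}

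\begin{proof}
Suppose that $e_X(x,y)\neq0$. The octahedral axiom gives one of the following pairs of triangles:
\begin{align*}
&K_y\to K_x\to X\to K_y[1],&&X\xrightarrow{\alpha}L_y\to L_x\to X[1];\\
&X\to K_x\to K_y\xrightarrow{\alpha}X[1],&&L_x\to L_y\to X\to L_x[1].
\end{align*}
In both cases $\alpha\neq0$, since otherwise $p_x$ would vanish on a summand $X$. Apply $\Hom(-,X[1])$ to the first triangle of the pair and $\Hom(X,-)$ to the second. This gives
$$\hom(K_x,X[1])+\hom(X,L_x)<\hom(K_y,X[1])+\hom(X,L_y),$$
which proves local nilpotence.

The triangles also show that $e_X^n(x,\zero)\ne0$ forces $K_x\cong X^{\oplus n}$, and that $e_X^n(\one,y)\ne0$ forces $L_y\cong X^{\oplus n}$. So $e_X^n$ vanishes on $J$ for $n\ge2$. If $e_X^i/i!$ is integral for all $i<n$, then $e_X^n/n!$ modulo $\ZZ$ is a derivation. It vanishes on $J$ and is therefore zero.
\end{proof}

Hence, for every commutative ring $R$, the root subgroup $r\mapsto\sum_nr^n(e_X^n/n!)$ acts on the $R$-valued constructible functions on each $\Gr(W)$.

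Finally let $A=\CC Q$ for a quiver $Q$ without oriented cycles. The elements $e_{S_i}$, $-e_{S_i[1]}$ and $h_{1_{S_i}}$ satisfy the relations of the derived Kac--Moody algebra of $Q$ \cite{PX,XXZ}. By Proposition \ref{rigid}, every $V_W$ is an integrable module. Let $W$ be injective with socle $\bigoplus S_i^{\lambda_i}$. By \eqref{corner}, the function $1_{\{\zero\}}$ is killed by all $e_{S_i[1]}$, and $h_{1_{S_i}}$ acts on it by $-\lambda_i$. Over $\CC$ it therefore generates the irreducible module of lowest weight $-\lambda$ \cite[Corollary 10.4]{Ka}. If $Q$ is Dynkin, all indecomposable objects are rigid. Taking the divided powers $e_X^n/n!$ and $\binom{d_{a,b}}{n}$ in Theorem C then gives Kostant's basis \cite{Ko} for the reductive Lie algebra $\tg$.

\end{document}
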